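\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hur}{hur}
\DeclareMathOperator{\CS}{CS}

\begin{document}

\title{Faddeev-Skyrme functionals beyond closed three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We minimize the Faddeev-Skyrme energy among all finite energy maps into an arbitrary compact homogeneous space $G/H$. On a closed manifold of any dimension $n\ge3$ every $3$-homotopy sector contains a minimizer. If the Skyrme term has exponent $q>n/2$, so does every homotopy sector. For all $n$ and $q$ we determine exactly how much of a homotopy class survives weak limits. On $\R^3$ every class splits into classes that contain minimizers, and the least energies add up. For simply connected targets the least energy in a class $\alpha$ is comparable to $|\hur\alpha|+|\alpha|^{3/4}$, where $\hur$ is the Hurewicz map. In particular, flag manifolds have Hopfions on $\R^3$ in infinitely many classes.

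The proofs represent a map by a path of connections whose curvatures are bounded by the Skyrme term, and recover its homotopy class from their holonomies on a generic lattice.
\end{abstract}

\section*{Introduction}

In the models of Skyrme and Faddeev a particle is a field that cannot be deformed to the vacuum and has the least energy among its deformations. The fields take values in a homogeneous space $X=G/H$. This is $S^3$ for Skyrme, $S^2$ for Faddeev, and a flag manifold in the description of $SU_N$ Yang-Mills theory proposed by Faddeev and Niemi \cite{FN}. The Dirichlet energy alone would let a particle shrink to a point, and a quartic term is added to prevent this. The mathematical question is whether the minimizers, called {\it Hopfions}, then exist in prescribed homotopy classes.

On closed $3$-manifolds this was answered by Auckly and Kapitanski when $X$ is a Lie group or $S^2$ \cite{AK1,AK2,AK3}. For general $X$ Koshkin \cite{K} introduced a canonical $\g$--valued form $\omega^\perp$ and the functional
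\[
E(\psi)=\int_M\frac12|\phi|^2+\frac14|\phi\wedge\phi|^2,\qquad \phi:=\psi^*\omega^\perp .
\]
He proved that on a closed $3$-manifold every homotopy sector contains a minimizer if $X$ is a simply connected symmetric space. For other simply connected $X$ he obtained a minimizer in every $2$-homotopy sector. In both results the competing maps must have lifts to $G$ with extra regularity. Among the problems left open in \cite{K} are flag manifolds, domains other than closed $3$-manifolds, and the dependence of the energy growth on the position of $H$ in $G$.

On $\R^3$ the existence results known to us concern spheres. Esteban \cite{Es} treated $S^3$. Lin and Yang \cite{LY} proved a splitting inequality for $S^2$ and deduced that infinitely many Hopf classes contain minimizers. They also showed that the exponent $3/4$ in the lower bound of Kapitanski and Vakulenko \cite{KV} is sharp. For a related functional on flag manifolds Shabanov \cite{Sh} gave a lower bound in terms of an Abelian Chern-Simons integral, but this integral is not a homotopy invariant \cite{Ki}. More recently the Hopf map was identified as the minimizer in its class on small round $3$-spheres \cite{GLZ,WZ}.

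We extend the existence theory to closed manifolds of every dimension and to $\R^3$. The target is any compact homogeneous space, and all finite energy maps compete. On a closed $n$-manifold we also allow the Skyrme term $|\phi\wedge\phi|^q$ with any $q>1$. Set
\begin{equation}\label{k}
k:=n\quad\text{if }2q>n,\qquad k:=\lfloor 2q\rfloor-1\quad\text{if }2q\le n.
\end{equation}
Then every finite energy map has a homotopy class on the $k$-skeleton, and every such class contains a minimizer (Theorem~\ref{T:closed}). No finer invariant of smooth maps survives weak limits (Theorem~\ref{T:sharp}). For $E$ itself $k=3$ in all dimensions $n\ge3$. The case $n=3$ is the existence theorem of \cite{K} without the assumptions on $X$ and on the lifts.

On $\R^3$ let $I(\alpha)$ be the infimum of $E$ in a class $\alpha\in\pi_3(X)$. We prove that $\alpha=\alpha_1+\dots+\alpha_r$, where each $I(\alpha_a)$ is attained and $I(\alpha)=\sum I(\alpha_a)$. On unbounded domains that are thin at infinity every class contains a minimizer (Theorem~\ref{T:R3}). For the simply connected targets of \cite{K} we find the growth law
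\[
I(\alpha)\asymp|\hur\alpha|+|\alpha|^{3/4},
\]
where $\hur:\pi_3(X)\to H_3(X,\Z)$ is the Hurewicz map and $|\cdot|$ denotes word norms (Theorem~\ref{T:growth}). Hence infinitely many classes contain Hopfions whenever $\hur$ has infinite kernel. We do not prove existence in every class on $\R^3$, except for special targets.

The main difficulty is that $\phi\wedge\phi$ controls only commutators of derivatives, and not all $2\times2$ minors. Our starting point is that it bounds the curvature along the entire path of connections $d-t\phi$, $0\le t\le1$, a path of the kind used by Chern and Simons \cite{CS}. The holonomies of these connections around generic small triangles are therefore close to the identity. Lattice gauge fields with this property determine principal bundles, as was discovered by L\"uscher \cite{Lu} and by Phillips and Stone \cite{PS}; see also \cite{SP}. We use a path of such fields to determine a homotopy class of maps. Generic skeleta are used as in White \cite{Wh} and Hang and Lin \cite{HL}, and the threshold $2q>n$ is that of Uhlenbeck's compactness theorem \cite{Ul}, although we do not need that theorem.

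Section~\ref{S1} introduces the functionals and Section~\ref{S2} estimates the holonomies. In Section~\ref{S3} we pass from lattice fields to continuous maps, and in Section~\ref{S4} from Sobolev maps to lattice fields. The main results are proved in Sections~\ref{S5}--\ref{S7}. We end with the questions that they leave unanswered.

\section{Faddeev-Skyrme functionals}\label{S1}

In this section we fix the notation and prove lower semicontinuity of the energy.

Let $G\subset O_N$ be a compact connected Lie group with a bi-invariant metric, $H$ a closed subgroup, and $X=G/H$ the quotient with base point $o=H$. We write $|g|:=\dist(g,1)$, so that $\dist(gp,p)\le|g|$ for $p\in X$. Let $\h_p\subset\g$ be the isotropy subalgebra of $p$. The {\it coisotropy form} $\omega^\perp$ of \cite{K} is the form on $X$ whose pullback to $G$ is $\Ad(g)\pr_{\h^\perp}(g^{-1}dg)$. It sends $v\in T_pX$ to the unique $\xi\perp\h_p$ with $\xi p=v$, and $|\xi|=|v|$.

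The domain $M$ is either a closed connected Riemannian manifold of dimension $n\ge2$, or $\R^3$. Sobolev maps are defined through an isometric embedding of $X$ in a Euclidean space, and $\psi_m\wto\psi$ means weak convergence in $W^{1,2}_{loc}$. For $q>1$ put
\[
E_q(\psi):=\int_M\frac12|\phi|^2+\frac1{2q}|\phi\wedge\phi|^q,\qquad\phi=\psi^*\omega^\perp,\qquad E=E_2.
\]
Here $|\phi|=|d\psi|$ and $(\phi\wedge\phi)(v,w)=[\phi(v),\phi(w)]$. Positive constants $c,C$ depend only on $M$, $G$, $H$, their metrics and $q$.

\begin{lemma}\label{L:lsc}
Every $\psi\in W^{1,2}_{loc}(M,X)$ satisfies, in the sense of distributions,
\begin{equation}\label{str}
d\phi=(1+\pr_{\h_\psi})(\phi\wedge\phi).
\end{equation}
The energy $E_q$ on any open set is lower semicontinuous under $\psi_m\wto\psi$.
\end{lemma}

\begin{proof}
Write $g^{-1}dg=\vartheta^\parallel+\vartheta^\perp$ according to $\g=\h\oplus\h^\perp$. The Maurer-Cartan equation gives $d\vartheta^\perp=-[\vartheta^\parallel,\vartheta^\perp]-\pr_{\h^\perp}(\vartheta^\perp\wedge\vartheta^\perp)$. Hence
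\[
d(\Ad(g)\vartheta^\perp)=\Ad(g)\big(d\vartheta^\perp+[\vartheta^\parallel,\vartheta^\perp]+2\vartheta^\perp\wedge\vartheta^\perp\big)=\Ad(g)(1+\pr_\h)(\vartheta^\perp\wedge\vartheta^\perp).
\]
This is \eqref{str} for the identity map of $X$. To pull it back, extend $\omega^\perp$ to a compactly supported form on the ambient Euclidean space and approximate $\psi$ in $W^{1,2}_{loc}$ by smooth maps into that space.

For the second claim we may assume that the energies are bounded and $\psi_m\to\psi$ a.e. Then $\phi_m\wto\phi$ in $L^2$. By \eqref{str} the forms $d\phi_m$ are bounded in $L^q$, so they converge weakly to $d\phi$. The operators $\pr_{\h_{\psi_m}}$ are bounded and converge a.e. Therefore $\phi_m\wedge\phi_m=(1-\frac12\pr_{\h_{\psi_m}})d\phi_m$ converges weakly in $L^q$ to $\phi\wedge\phi$, and the claim follows.
\end{proof}

\section{Maps as paths of connections}\label{S2}

This section shows that a finite energy map has small holonomy around most small triangles.

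By \eqref{str} the connection $d-t\phi$ on $M\times G$ has curvature
\begin{equation}\label{curv}
F_t=-t\,d\phi+t^2\phi\wedge\phi=(t^2-2t)\pr_{\h_\psi}(\phi\wedge\phi)+(t^2-t)\pr_{\h_\psi^\perp}(\phi\wedge\phi).
\end{equation}
Thus $|F_t|\le|\phi\wedge\phi|$ for $0\le t\le1$. We combine this with the standard non-Abelian Stokes inequality: if a smooth $G$--connection has curvature $F$, then its holonomy $g$ around a Lipschitz disc $S$ satisfies $|g|\le\int_S|F|$, with area counted with multiplicity.

For an absolutely continuous path $\gamma:[0,1]\to X$ of length $\ell$ let $U_\gamma(t):=g(1)$, where $g'=t\,\omega^\perp(\gamma')g$ and $g(0)=1$. This is a smooth function of $t\in[0,1]$, and
\begin{equation}\label{hol}
U_\gamma(0)=1,\qquad U_\gamma(1)\gamma(0)=\gamma(1),\qquad|\partial_tU_\gamma|\le\ell.
\end{equation}
The middle identity holds because for $t=1$ both $\gamma$ and $g\gamma(0)$ solve $p'=\omega^\perp(\gamma')p$. The last bound follows by variation of constants. If two paths of length at most $\ell$ are at a small uniform distance $r$, then
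\begin{equation}\label{cont}
\dist(U_\gamma(t),U_{\widetilde\gamma}(t))\le C(1+\ell)r.
\end{equation}
For smooth paths this is the Stokes inequality for $d-t\omega^\perp$ on the strip of short geodesics between them. The general case follows by approximation in $W^{1,1}$.

Fix a Borel representative of $\psi\in W^{1,2}_{loc}$. Call a short geodesic edge from $z$ to $y$ {\it regular} if $\psi$ agrees with an absolutely continuous path almost everywhere on it and at both ends. Let $\ell(y,z)$ be the length of that path and $U_{yz}$ its holonomy, so $U_{yz}(1)\psi(z)=\psi(y)$ and $U_{zy}=U_{yz}^{-1}$. The {\it defect}
\[
\Delta(y,z,w):=\max_{0\le t\le1}|U_{yz}(t)U_{zw}(t)U_{wy}(t)|
\]
is symmetric in its arguments. We write $\avg$ for mean values.

\begin{lemma}\label{L:avg}
There is $r_0>0$ such that the following holds in every ball $B\subset M$ of radius $r\le r_0$.

\noindent{\rm(i)} Almost every edge is regular, and
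\[
\avg_{B^2}\ell\le Cr\avg_B|\phi|,\qquad\avg_{B^3}\Delta\le Cr^2\avg_B|\phi\wedge\phi|.
\]
{\rm(ii)} If $\psi_m\wto\psi$, then $\max_t\dist(U^m_{yz}(t),U_{yz}(t))\to0$ in measure on $B^2$.
\end{lemma}

\begin{proof}
Choose vertices independently and uniformly in $B$. Parametrize edges by $[0,1]$, and fill a triangle by the geodesics from one vertex to the opposite edge. A point of the edge or triangle with fixed parameters has probability density at most $C/\vol B$. Indeed, in Euclidean space it depends on the vertex of largest barycentric weight through a homothety of ratio at least $1/3$. For small $r_0$ the ball is convex and this dependence is $C^1$--close to the Euclidean one. So for $h\ge0$ the mean integral of $h$ over an edge is at most $Cr\avg_Bh$, and over a triangle at most $Cr^2\avg_Bh$.

Apply this to the errors in a smooth Euclidean-valued $W^{1,2}$ approximation of $\psi$. It follows that almost every edge is regular and the chain rule holds on it, which gives the bound on $\ell$. Next mollify $\phi$ in a chart. The resulting forms converge to $\phi$ in $L^2$, and their differentials converge to $d\phi$ in $L^1$. Hence their curvatures converge to $F_t$ in $L^1$, coefficientwise in $t$. Along a subsequence, for almost every triple, the forms converge in $L^1$ on the three edges and the curvatures converge in $L^1$ on the triangle. The Stokes inequality passes to the limit and bounds $\Delta$ by the integral of $|\phi\wedge\phi|$ over the triangle. Averaging proves (i).

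In (ii) the restrictions of $\psi_m-\psi$ to a random edge tend to zero in $L^2$ and are bounded in $W^{1,2}$, both in probability. So they tend to zero uniformly and the lengths are bounded, again in probability. Now use \eqref{cont}.
\end{proof}

\section{Gauge fixing on a lattice}\label{S3}

Here we construct a homotopy class from discrete data with small defects. The first step turns an approximate cocycle into an exact one by a discrete Coulomb gauge.

\begin{lemma}\label{L:coul}
For every $\nu$ there are $\rho,\delta_0,C>0$ with the following property. Let $\lambda$ be a probability vector on a set of at most $\nu$ indices. Let $U_{ij}\in G$ satisfy $U_{ii}=1$, $U_{ji}=U_{ij}^{-1}$ and $\Delta:=\max|U_{ij}U_{jl}U_{li}|<\delta_0$. Then the system
\begin{equation}\label{coul}
|g_i^{-1}U_{ij}g_j|<\rho,\qquad\Phi_i:=\sum_j\lambda_j\log(g_i^{-1}U_{ij}g_j)=0
\end{equation}
has a solution $g_i\in G$, unique up to $g_i\mapsto g_ig$. The elements $c_{ij}:=g_ig_j^{-1}$ have the following properties.

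\noindent{\rm(i)} They are smooth in $(\lambda,U)$, with $|\partial_Uc_{ij}|\le C$ and $\dist(c_{ij},U_{ij})+|\partial_\lambda c_{ij}|\le C\Delta$.

\noindent{\rm(ii)} Deleting indices of weight zero does not change the remaining $c_{ij}$.

\noindent{\rm(iii)} If $p_i\in X$ and $U_{ij}p_j=p_i$ for all $i,j$, then $c_{ij}p_j=p_i$.
\end{lemma}

\begin{proof}
The system is invariant under $U_{ij}\mapsto u_i^{-1}U_{ij}u_j$, $g_i\mapsto u_i^{-1}g_i$. Fix an index $0$ and take $u_i=U_{i0}$. We may then assume that $U_{0j}=1$ and $|U_{ij}|\le\Delta$. Normalize $g_0=1$. Any solution has the form $g_i=\exp\xi_i$ with $|\xi_i|<\rho$.

By antisymmetry $\sum\lambda_i\Phi_i=0$, so the equations are equivalent to $\Phi_i-\Phi_0=0$ for $i\ne0$. At $U=1$, $\xi=0$ the derivative of this system in $\xi$ is minus the identity, for every $\lambda$ in the closed simplex. The implicit function theorem gives a unique small solution. It is smooth and vanishes at $U=1$, so $|\xi|+|\partial_\lambda\xi|\le C\Delta$. For $\delta_0\ll\rho$ it satisfies the inequalities in \eqref{coul}. This proves existence, uniqueness and (i), and (ii) follows from uniqueness.

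For (iii) first transform by elements with $u_io=p_i$, which makes all $U_{ij}$ lie in $H$. The same argument solves \eqref{coul} inside $H$. By uniqueness the transformed $c_{ij}$ lie in $H$, as claimed.
\end{proof}

Fix $\iota>0$ with $10\iota$ less than the injectivity radius of $X$, and let $O:=B(o,5\iota)$. The constant $\delta<\min(\delta_0,\iota)$ will be fixed in Lemma~\ref{L:frame}.

\begin{definition}[Lattice field]
Let $A$ be a closed subset of a metric space $Z$. A lattice field on $(Z,A)$ consists of a locally finite open cover $\{V_i\}$ of multiplicity at most $\nu$, a partition of unity with $\supp\lambda_i\subset V_i$, points $p_i\in X$, and smooth paths $U_{ij}:[0,1]\to G$ given when $V_i\cap V_j\ne\emptyset$, such that

{\rm1)} $U_{ii}=1$, $U_{ji}=U_{ij}^{-1}$, $U_{ij}(0)=1$ and $U_{ij}(1)p_j=p_i$;

{\rm2)} $\max_t|U_{ij}U_{jl}U_{li}|<\delta$ if $V_i\cap V_j\cap V_l\ne\emptyset$;

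{\rm3)} $\max_t|U_{ij}|<\delta$ and $\dist(p_i,o)<\delta$ if $V_i\cap V_j\cap A\ne\emptyset$.
\end{definition}

At $(x,t)$ apply Lemma~\ref{L:coul} to $\lambda_i(x)$ and $U_{ij}(t)$, using the indices with $x\in V_i$. By part (ii) the same indices can be used at all points near $x$. We obtain a continuous cocycle $c_{ij}:(V_i\cap V_j)\times[0,1]\to G$, equal to $1$ at $t=0$.

\begin{definition}[Frame]
A frame of a lattice field is a family of continuous maps $g_i:V_i\times[0,1]\to G$ with $g_i=c_{ij}g_j$, $g_i(\cdot,0)=1$, and $|g_i|<\iota$ over $A$. The associated map $f:(Z,A)\to(X,O)$ is
\[
f(x):=g_i(x,1)^{-1}p_i,\qquad x\in V_i.
\]
\end{definition}

By Lemma~\ref{L:coul}(iii) this does not depend on $i$. To produce frames let $\Pi$ be the nearest point projection onto $G$ from a tubular neighborhood in the space of matrices. It commutes with left multiplication by $G$. So for any maps $u_j:V_j\times[0,1]\to G$ the averages
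\begin{equation}\label{hat}
\widehat u_i:=\Pi\Big(\sum_j\lambda_jc_{ij}u_j\Big)
\end{equation}
satisfy $\widehat u_i=c_{ij}\widehat u_j$ wherever they are defined. For $u_j=1$ we call them the {\it canonical frame} $g_i^0$. For small $\delta$ it is defined over a neighborhood of $A$, and $|g_i^0|\le C\delta$ over $A$.

\begin{lemma}\label{L:frame}
The following holds if $\delta$ is small enough.

\noindent{\rm(i)} Every lattice field has a frame that is canonical near $A$. The homotopy class of $f:(Z,A)\to(X,O)$ is the same for all frames.

\noindent{\rm(ii)} Two fields with the same cover and partition of unity have the same class if their points $p_i$ and paths $U_{ij}$ are uniformly $\delta$--close.

\noindent{\rm(iii)} If $\max_t|U_{ij}|<\delta$ for all $i,j$, then the canonical frame is defined over $Z$, and its map satisfies $\dist(f,p_i)<\iota$ on $V_i$.
\end{lemma}

\begin{proof}
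(i) The cocycle defines a principal bundle over $Z\times[0,1]$. By the covering homotopy theorem the section $g_i=1$ at $t=0$ extends to a section $g_i$ of this bundle. Over a neighborhood of $A$ we have $g_i^0=g_iw$ with $w(\cdot,0)=1$. Replace $g_i$ by $g_i(x,t)w(x,\zeta(x)t)$, where $\zeta$ is a cutoff supported in that neighborhood and equal to $1$ near $A$. This is the required frame.

Any two frames are related by $g_i'=g_iw$, where $w:Z\times[0,1]\to G$ has $w(\cdot,0)=1$ and $|w|<2\iota$ over $A$. Then $w(\cdot,t)^{-1}f$ is a homotopy from $f$ to $f'$ that keeps $A$ in $O$.

(ii) Take a frame $g_i$ of the first field as in (i), and average it by \eqref{hat} using the cocycle of the second field. The cocycles are $C\delta$--close, so the result is a frame that is $C\delta$--close to $g_i$. The associated maps are $C\delta$--close, and short geodesics give the homotopy.

(iii) Here $|c_{ij}|\le C\delta$ everywhere, hence $|g_i^0|\le C\delta<\iota$.
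\end{proof}

Frames restrict to smaller pairs, so the class of a lattice field commutes with restriction. By Lemma~\ref{L:coul}(ii) it is also unchanged when sets $V_i$ with $\lambda_i\equiv0$ are discarded.

\section{Homotopy classes of Sobolev maps}\label{S4}

We now sample a Sobolev map at generic points and show that the class of the resulting lattice field does not depend on the sample.

Let $\ve\le\min(1,r_0/8)$. A {\it cover of scale} $\ve$ is given by a maximal $\ve$--separated set $\{x_i\}\subset M$, the balls $V_i=B(x_i,2\ve)$, and a smooth partition of unity with $\supp\lambda_i\subset V_i$ and $|d\lambda_i|\le C/\ve$. Put $B_i:=B(x_i,6\ve)$. Such covers have bounded multiplicity, and we take $\nu$ to be twice the bound. This fixes $\delta$. A {\it sample} is a choice of points $y_i\in V_i$. Probabilities refer to independent uniform choices. The next lemma is an instance of the method of conditional probabilities.

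\begin{lemma}\label{L:select}
There is $\beta>0$, independent of the cover and its scale, with the following property. Suppose that to each set of one, two or three indices, with centers at mutual distances at most $12\ve$, a Borel condition on the corresponding $y_i$ is attached. If each condition fails with probability less than $\beta$, then some sample satisfies all of them.
\end{lemma}

\begin{proof}
Each index occurs in a bounded number $L$ of these sets. Let $\beta=(2L)^{-3}$ and choose the $y_i$ one at a time. By Markov's inequality each $y_i$ can be chosen so that none of the conditional failure probabilities involving it grows by a factor greater than $2L$. Each of them changes at most three times. Its final value is thus less than $1$, and so is $0$.
\end{proof}

Call a tuple of at most three nearby points {\it good} if its edges are regular and, for a triple, $\Delta<\delta$. Call it {\it small} if in addition $\ell<\delta$ for each edge and $\dist(\psi,o)<\delta$ at each vertex. Both properties pass to subtuples.

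Let $A\subset Z$ be closed subsets of $M$. For each $V_i$ that meets $Z$ let $N_i\subset B_i^3$ be the set of triples that are not good, or, if $V_i$ meets $A$, not small. The constants $\tau,\kappa\in(0,1)$ below will be fixed in Lemma~\ref{L:class}.

\begin{definition}[Generic sample]
A sample is generic for $\psi$ on $(Z,A)$ if the following holds for each $V_i$ that meets $Z$. Take zero to three sample points $y_j$ with distinct indices and $V_j\subset B_i$, and complete them to a triple by random points of $B_i$. Then the triple lies in $N_i$ with probability less than $\tau$.
\end{definition}

Every $V_j$ that meets $V_i$ lies in $B_i$. Hence by \eqref{hol} a generic sample defines a lattice field on $(Z,A)$, with the cover $\{V_i\cap Z\}$, $p_i=\psi(y_i)$ and $U_{ij}=U_{y_iy_j}$.

\begin{definition}[Tame map]
A map $\psi\in W^{1,2}_{loc}(M,X)$ is $\ve$--tame on $(Z,A)$ if
\begin{align}
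\ve^2\avg_{B(x,8\ve)}|\phi\wedge\phi|&\le\kappa\quad\text{for }x\in Z,\label{T1}\\
\avg_{B(x,8\ve)}\big(\ve|\phi|+\dist(\psi,o)\big)&\le\kappa\quad\text{for }x\in A.\label{T2}
\end{align}
\end{definition}

\begin{lemma}\label{L:class}
One can choose $\tau$ and $\kappa$ so that the following holds whenever $\psi$ is $\ve$--tame on $(Z,A)$.

\noindent{\rm(i)} The genericity conditions attached to any one set of indices fail with total probability less than $\beta/3$. Generic samples exist.

\noindent{\rm(ii)} All generic samples on all covers of scale $\ve$ give the same class $[\psi]_\ve$ of maps $(Z,A)\to(X,O)$. It commutes with restriction to smaller pairs. If $\psi$ is also $\ve'$--tame and $\ve/2\le\ve'\le\ve$, then $[\psi]_{\ve'}=[\psi]_\ve$.

\noindent{\rm(iii)} If $Z$ is compact, the maps $\psi_m$ are $\ve$--tame on $(Z,A)$ and $\psi_m\wto\psi$, then $[\psi_m]_\ve=[\psi]_\ve$ for large $m$.

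\noindent{\rm(iv)} If $\psi$ is Lipschitz and equals $o$ on $A$, then for small $\ve$ the class $[\psi]_\ve$ is that of $\psi|_Z$.
\end{lemma}

\begin{proof}
We start with (ii), which fixes $\tau$. Let $y$ and $y'$ be generic samples on covers $\{V_i\}$ and $\{V_j'\}$ of scales $\ve$ and $\ve'$, possibly equal. We look for a third sample $z_j\in V'_j$ with the following property. For each $x\in Z$, any tuple of at most three of the points $y_i,z_j$ whose sets $V_i,V_j'$ contain $x$ is good, and is small if $x\in A$. We require the same with $y'$ in place of $y$.

Tuples without points $z_j$ already have this property. For any other tuple choose $V_i\ni x$. All the sets involved lie in $B_i$ and have volume at least $c\vol B_i$. By genericity of $y$ the requirement fails for random $z$ with probability at most $C\tau$. The same argument applies to $y'$, with its own balls $B'_j$. Each set of indices of $z$ carries a bounded number of requirements. So for small $\tau$ Lemma~\ref{L:select} provides $z$.

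Together $y$ and $z$ define a lattice field on $(Z\times[0,1],A\times[0,1])$, with the partition of unity $(1-s)\lambda_i(x)$, $s\lambda_j'(x)$. Its map is a homotopy between the classes of $y$ and $z$. Likewise $y'$ and $z$ have the same class. A generic sample stays generic for a smaller pair, and (ii) follows.

By Lemma~\ref{L:avg}(i) and Markov's inequality a random triple in $B_i$ lies in $N_i$ with probability at most $C\kappa/\delta$. By Markov's inequality again, each genericity condition that involves sample points fails with probability at most $C\kappa/(\delta\tau)$. A small $\kappa$ now gives (i).

In (iii) require the sample to be generic for both $\psi$ and $\psi_m$, and the two lattice fields to be $\delta$--close. Only finitely many indices matter. By Lemma~\ref{L:avg}(ii) and convergence of $\psi_m$ in measure, closeness fails with probability less than $\beta/3$ for large $m$. Apply Lemma~\ref{L:select} and Lemma~\ref{L:frame}(ii). In particular, the class does not depend on the Borel representative.

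In (iv) all lengths $\ell$ are $O(\ve)$. By Lemma~\ref{L:frame}(iii) the class has a representative within $2\iota$ of $\psi$.
\end{proof}

\section{Minimization on closed manifolds}\label{S5}

In this section $M$ is closed and $A=\emptyset$. Let $k$ be given by \eqref{k}, and let $K$ be the $k$-skeleton of a smooth triangulation of $M$.

\begin{theorem}\label{T:closed}
Let $X=G/H$ be any compact homogeneous space as in Section~\ref{S1}, and let $q>1$. To every $\psi\in W^{1,2}(M,X)$ with $E_q(\psi)<\infty$ one can assign a homotopy class $[\psi]$ of maps $K\to X$ so that the following holds.

\noindent{\rm(i)} If $\psi$ is Lipschitz, then $[\psi]$ is the class of $\psi|_K$.

\noindent{\rm(ii)} If $\psi_m\wto\psi$ and $E_q(\psi_m)$ is bounded, then $[\psi_m]=[\psi]$ for large $m$.

\noindent{\rm(iii)} Every nonempty $k$-homotopy sector $\{\psi:[\psi]=\alpha\}$, in particular the sector of any smooth map, contains a minimizer of $E_q$.
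\end{theorem}

\begin{proof}
{\bf The case $2q>n$.} By H\"older's inequality
\begin{equation}\label{holder}
\ve^2\avg_{B(x,8\ve)}|\phi\wedge\phi|\le C\ve^{2-n/q}\|\phi\wedge\phi\|_{L^q(B(x,8\ve))}.
\end{equation}
So $\psi$ is $\ve$--tame on $M$ for all $\ve$ below a threshold that depends only on an upper bound for the energy. Put $[\psi]:=[\psi]_\ve$. Then (i) and (ii) follow from Lemmas~\ref{L:lsc} and~\ref{L:class}.

\medskip\noindent{\bf The case $2q\le n$.} Let $\Sigma_\ve$ be the set where \eqref{T1} fails and $\Sigma'_\ve$ its $8\ve$--neighborhood. For $x\in\Sigma_\ve$ we have $\int_{B(x,8\ve)}|\phi\wedge\phi|^q\ge c\ve^{n-2q}$. Summing over a maximal $\ve$--separated subset of $\Sigma_\ve$ gives
\[
\vol\Sigma'_\ve\le C\ve^{2q}\int_{\Sigma'_\ve}|\phi\wedge\phi|^q.
\]
Thus $\vol\Sigma'_\ve\le C\ve^{2q}E_q(\psi)$. By absolute continuity of the integral, also $\vol\Sigma'_\ve=o(\ve^{2q})$ for each fixed $\psi$.

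Embed $M$ in a Euclidean space, and for $\xi$ in a small ball of that space let $\sigma_\xi(x)$ be the point of $M$ nearest to $x+\xi$. Choose $\xi,\xi'$ independently and uniformly in the ball. For fixed $x\in K$ and $s\in[0,1]$ the point $\sigma_{(1-s)\xi+s\xi'}(x)$ has uniformly bounded probability density. Let $T(\xi,\xi')$ be the set of all these points. The spaces $K$ and $K\times[0,1]$ have $c\ve$--dense subsets with at most $C\ve^{-k}$ and $C\ve^{-k-1}$ elements. Since $k+1\le2q$, we obtain
\begin{align}
\mathbb P\big(\sigma_\xi(K)\text{ meets }\Sigma_\ve\big)&\le C\ve^{-k}\vol\Sigma_\ve'\le C\ve E_q(\psi),\label{P1}\\
\mathbb P\big(T(\xi,\xi')\text{ meets }\Sigma_\ve\big)&\le C\ve^{-k-1}\vol\Sigma_\ve'\to0\quad\text{as }\ve\to0.\label{P2}
\end{align}

Let $\ve$ run through powers of $1/2$. By \eqref{P1} and the Borel-Cantelli lemma, for almost every $\xi$ the map $\psi$ is $\ve$--tame on $\sigma_\xi(K)$ for all small $\ve$. By Lemma~\ref{L:class}(ii) the class $\alpha(\xi):=[\psi]_\ve\circ\sigma_\xi$ of maps $K\to X$ does not depend on such $\ve$. By \eqref{P2}, for almost every pair $(\xi,\xi')$ there are arbitrarily small $\ve$ for which $\psi$ is tame on $T(\xi,\xi')$. The maps $\sigma_\xi,\sigma_{\xi'}$ from $K$ into this set are homotopic, so $\alpha(\xi)=\alpha(\xi')$. Hence $\alpha(\xi)$ is almost everywhere constant, and we define $[\psi]$ as its value. Lemma~\ref{L:class}(iv) gives (i).

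For (ii) sum \eqref{P1} over dyadic scales. We find one $\ve$ such that, for each of the maps $\psi$ and $\psi_m$, with probability greater than $3/4$ the map is tame on $\sigma_\xi(K)$ at all dyadic scales up to $\ve$. For almost all such $\xi$ its class is computed on $\sigma_\xi(K)$ at scale $\ve$. Given any subsequence, some $\xi$ therefore serves in this way for $\psi$ and for infinitely many of its terms. Lemma~\ref{L:class}(iii) gives $[\psi_m]=[\psi]$ for all but finitely many of those terms. Since the subsequence was arbitrary, (ii) follows.

\medskip\noindent{\bf Minimization.} A minimizing sequence in a sector is bounded in $W^{1,2}$. A weak limit of a subsequence lies in the same sector by (ii), and is a minimizer by Lemma~\ref{L:lsc}.
\end{proof}

When $2q=n$, inequality \eqref{holder} still makes each finite energy map tame on all of $M$ at small scales. It therefore has a {\it full homotopy class} of maps $M\to X$, which restricts to $[\psi]$. But the scales now depend on the map, and the next theorem shows that $k$ cannot be increased.

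\begin{theorem}\label{T:sharp}
{\rm(i)} Let $\mathcal I$ be any function on finite energy maps with property {\rm(ii)} of Theorem~\ref{T:closed}. Then $\mathcal I(\psi)=\mathcal I(\psi')$ for all smooth $\psi,\psi'$ with $[\psi]=[\psi']$.

\noindent{\rm(ii)} If $2q=n\ge3$ and $M$ is a round sphere, then no nonconstant map minimizes $E_q$ in its full homotopy class.
\end{theorem}

\begin{proof}
(i) The function $\mathcal I$ is locally constant along continuous paths in $W^{1,2q}(M,X)$. This settles the case $2q>n$. For $1\le p<n$, Hang and Lin \cite{HL} proved that two maps are joined by a path in $W^{1,p}(M,X)$ exactly when they are $(\lfloor p\rfloor-1)$-homotopic. For smooth maps this means that they are homotopic on the skeleton of that dimension. Taking $p=2q$ settles the case $2q<n$.

If $2q=n$, obstruction theory shows that $\psi'$ is homotopic to a map obtained from $\psi$ by inserting a Lipschitz representative of an element of $\pi_n(X)$ in each $n$-simplex. Insert them in balls of radius $r$ and let $r\to0$. The resulting maps are Lipschitz homotopic to $\psi'$, are bounded in $W^{1,n}$, and converge weakly to $\psi$.

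(ii) Let $\Phi$ be an orientation preserving conformal diffeomorphism with nonconstant stretch factor $l$. The map $\psi\circ\Phi^{-1}$ has the same Skyrme term as $\psi$, and its Dirichlet term is $\frac12\int|\phi|^2l^{n-2}$. Since $\avg l^n=1$, we have $\avg l^{n-2}<1$. Precomposing $\Phi$ with rotations and averaging, we find $\Phi$ that strictly lowers the energy of a nonconstant $\psi$. Join it to the identity by conformal maps $\Phi_s$. By \eqref{holder} and conformal invariance the maps $\psi\circ\Phi_s^{-1}$ are tame at common small scales. Lemma~\ref{L:class}(iii) shows that they have the same full class.
\end{proof}

\begin{corollary}
The energy $E$ has a minimizer in every nonempty $3$-homotopy sector on every closed manifold of dimension $n\ge3$. For $n=3$ this gives one in every homotopy class. There is one in every full homotopy class on every closed $4$-manifold if and only if $\pi_4(X)=0$.
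\end{corollary}

\begin{proof}
Here $k=3$. If $n=4$ and $\pi_4(X)=0$, a homotopy class is determined by its restriction to the $3$-skeleton. If $\pi_4(X)\neq0$, apply Theorem~\ref{T:sharp}(ii) to $S^4$.
\end{proof}

For example, $\pi_4(X)=0$ for $SU_N$ and for its full flag manifold when $N\ge3$.

\section{Minimization on $\R^3$}\label{S6}

From now on $M=\R^3$ and $q=2$. We follow the concentration-compactness scheme used for spheres in \cite{Es,LY}. It requires a way to split homotopy classes and a way to glue maps.

Let $\F$ be the set of finite energy maps with $\dist(\psi,o)\in L^6$. By the Sobolev inequality every finite energy map lies in $\F$ after multiplication by an element of $G$, and the measure
\[
\mu_\psi:=\big(|\phi|^2+\dist(\psi,o)^6\big)\,dx
\]
has mass at most $C(E+E^3)$. By \eqref{holder}, condition \eqref{T1} holds everywhere once $\ve$ is small in terms of a bound for $E$. Fix such an $\ve$ and call a point {\it heavy} if \eqref{T2} fails there. By H\"older's inequality there is $\eta=\eta(\ve)>0$ such that $\mu_\psi(B(x,8\ve))\ge\eta$ at every heavy point. In particular the heavy points form a bounded set.

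For a closed ball $D$ without heavy points on its boundary, Lemma~\ref{L:class} gives a class of maps $(D,\partial D)\to(X,O)$. As $O$ is contractible, this is an element $[\psi]_D\in\pi_3(X):=\pi_3(X,o)$. Suppose the heavy points of $D$ lie in the interiors of disjoint closed balls $D_1,\dots,D_r\subset D$, where $r\ge0$. Restricting the class on the pair $(D,D\setminus\bigcup\operatorname{int}D_a)$ gives
\begin{equation}\label{add}
[\psi]_D=[\psi]_{D_1}+\dots+[\psi]_{D_r}.
\end{equation}

\begin{definition}[Homotopy sector on $\R^3$]
For $\psi\in\F$ set $[\psi]:=[\psi]_D$, where the interior of $D$ contains all heavy points. For $\alpha\in\pi_3(X)$ set $I(\alpha):=\inf\{E(\psi):\psi\in\F,\ [\psi]=\alpha\}$.
\end{definition}

By \eqref{add} and Lemma~\ref{L:class} the class does not depend on $D$ or $\ve$, and it is the usual one for Lipschitz maps equal to $o$ outside a ball. So $I(\alpha)$ is finite. Since the covers were arbitrary, the class is invariant under orientation preserving isometries of $\R^3$ and changes sign under reflections. A map of small energy has no heavy points, hence
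\begin{equation}\label{gap}
I(\alpha)\ge c>0\qquad\text{for }\alpha\ne0.
\end{equation}

\begin{lemma}[Splitting]\label{L:split}
Let $\psi_m\in\F$ have bounded energy. Along a subsequence there are points $z_m^1,\dots,z_m^r$, $r\ge0$, with mutual distances tending to infinity, such that $\psi_m(\cdot+z^a_m)\wto\psi^a\in\F$ and
\[
[\psi_m]=\sum_a[\psi^a],\qquad\sum_aE(\psi^a)\le\liminf E(\psi_m).
\]
\end{lemma}

\begin{proof}
Use one $\ve$ for the whole sequence. A maximal $16\ve$--separated set of heavy points of $\psi_m$ has at most $\mu_{\psi_m}(\R^3)/\eta$ elements. Pass to a subsequence along which their number is constant and each mutual distance is bounded or tends to infinity. Keep one point $z_m^a$ from each group at bounded distances, and pass to weak limits. Fatou's lemma and Lemma~\ref{L:lsc} on disjoint large balls give $\psi^a\in\F$ and the energy inequality.

For a large fixed $R$ the heavy points of $\psi_m$ lie in $\bigcup B(z_m^a,R)$ and those of $\psi^a$ lie in $B(0,R)$. Now \eqref{add} and Lemma~\ref{L:class}(iii) give the identity of classes for large $m$.
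\end{proof}

To glue maps we must cut them off at infinity. A contraction of $X$ may destroy finiteness of the Skyrme term. We therefore first lower the rank of the map by deforming the domain, which is a version of the opening construction of Brezis and Li \cite{BL}.

\begin{lemma}[Gluing]\label{L:glue}
$I(\alpha+\alpha')\le I(\alpha)+I(\alpha')$.
\end{lemma}

\begin{proof}
For $\psi\in\F$ let $e_R(\psi)$ be the sum of its energy and its $\mu_\psi$--mass in $\{|x|>R\}$. Choose a smooth family $\chi_s:S^2\to S^2$ that is the identity for $s\le1$, and for $s\ge2$ is a fixed map collapsing the cap $\{x_3\ge-1/2\}$ to a point. The map $\chi(x):=|x|\chi_{|x|/R}(x/|x|)$ has a Lipschitz constant independent of $R$. For every Borel function $h\ge0$,
\[
\avg_{Q\in SO_3}\int_{\R^3}h(Q\chi(x))\,dx=\int_{\R^3}h\,dx.
\]
By smooth approximation it follows that for almost every $Q$ the map $\psi_Q:=\psi\circ Q\circ\chi$ is in $W^{1,2}_{loc}$ and has the form $(Q\circ\chi)^*\phi$ as its pullback of $\omega^\perp$. Since $\chi$ preserves $|x|$, we can choose $Q$ with $e_R(\psi_Q)\le Ce_R(\psi)$.

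On $W:=\{|x|>2R,\ x_3>-|x|/2\}$ we have $\psi_Q(x)=\gamma(|x|)$, where
\[
\int_{2R}^\infty\big(|\gamma'|^2+\dist(\gamma,o)^6\big)r^2\,dr\le Ce_R(\psi).
\]
Hence $\ell(r):=\int_r^\infty|\gamma'|$ satisfies $r\ell(r)^2\le Ce_R(\psi)$, and $\gamma(r)\to o$. Hardy's inequality gives $\int_{2R}^\infty\ell^2\,dr\le Ce_R(\psi)$, and therefore $\int_{2R}^\infty\ell^6r^2\,dr\le Ce_R(\psi)^3$. Write $\gamma=\Gamma\circ\ell$, where $\Gamma$ is $1$--Lipschitz and $\Gamma(0)=o$.

Take a cutoff $0\le\zeta\le1$ with $|d\zeta|\le C/|x|$, equal to $1$ near $\R^3\setminus W$ and to $0$ on $\{x_3\ge3R\}$. On $W$ replace $\psi_Q$ by $\Gamma(\zeta(x)\ell(|x|))$. This map has rank at most one, so its Skyrme term vanishes. Its derivative is bounded by $|\ell'|+C\ell/|x|$ and its distance to $o$ by $\ell$. We obtain $\psi_R\in\F$ that equals $\psi\circ Q$ on $B(0,R)$, equals $o$ on a half-space, and has $e_R(\psi_R)\to0$ as $R\to\infty$.

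Do this for maps $\psi,\psi'$ in the classes $\alpha,\alpha'$. Move $\psi_R,\psi_R'$ by orientation preserving isometries so that they differ from $o$ in disjoint half-spaces, and combine them into one map $\Psi_R$. Then $E(\Psi_R)\to E(\psi)+E(\psi')$. Fix $\ve$ suitable for these energies. Choose $R_0$ so that $\mu_\psi$ and $\mu_{\psi'}$ have mass less than $\eta/3$ outside $B(0,R_0)$. For large $R$ all heavy points of $\Psi_R$ lie in two balls of radius $R_0+8\ve$. On the concentric balls of radius $R$ it agrees with moved copies of $\psi$ and $\psi'$. So $[\Psi_R]=\alpha+\alpha'$ by \eqref{add}.
\end{proof}

\begin{theorem}\label{T:R3}
Let $X=G/H$ be any compact homogeneous space as in Section~\ref{S1}.

\noindent{\rm(i)} Every nonzero $\alpha\in\pi_3(X)$ is a sum of nonzero classes $\alpha_1,\dots,\alpha_r$, each containing a minimizer of $E$ on $\R^3$, with
\[
I(\alpha)=I(\alpha_1)+\dots+I(\alpha_r).
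\]
In particular the classes that contain minimizers generate $\pi_3(X)$.

\noindent{\rm(ii)} Let $\Omega\subset\R^3$ be a nonempty open set with $\vol(\Omega\cap B(x,1))\to0$ as $|x|\to\infty$. Then $E$ has a minimizer in every class among the maps equal to $o$ almost everywhere outside $\Omega$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:split} to a minimizing sequence and put $\alpha_a=[\psi^a]$. In (i), Lemma~\ref{L:glue} gives
\[
\sum E(\psi^a)\le I(\alpha)\le\sum I(\alpha_a)\le\sum E(\psi^a).
\]
So every $\psi^a$ is a minimizer, and those with $\alpha_a=0$ can be dropped.

In (ii) we may assume that $\alpha\neq0$ and that each sequence $z_m^a$ converges or tends to infinity. In the second case $\psi^a=o$ by the assumption on $\Omega$. At most one sequence converges, and the corresponding limit carries the whole class. Translated back, it is the weak limit of $\psi_m$ and the required minimizer.
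\end{proof}

By (i) and reflection, every class on $\R^3$ contains a minimizer if $\pi_3(X)$ has at most three elements. This applies to $SU_N/SO_N$ for $N\ge4$ and to $Sp_N/U_N$ for $N\ge2$, where $\pi_3=\Z_2$.

\section{Growth of the energy}\label{S7}

In this section we determine $I(\alpha)$ up to constant factors. As in \cite{K} we assume that $G$ is simply connected and $H$ is connected, so that $X$ is simply connected. Fix word norms on the finitely generated groups $\pi_3(X)$ and $H_3(X,\Z)$; constants may depend on them.

We recall some classical topology. An invariant symmetric bilinear form $P$ on $\g$ has the Chern-Simons form
\[
\CS(\theta):=P(\theta\wedge d\theta)+\tfrac23P(\theta\wedge(\theta\wedge\theta)),\qquad d\CS(\theta)=P(F\wedge F),
\]
where $F=d\theta+\theta\wedge\theta$. The integrals $\deg_Pu:=\int\CS(u^{-1}du)$ give all homomorphisms $\pi_3(G)\to\R$. Since $\pi_2(H)=0$, the group $\pi_3(X)$ is the quotient of $\pi_3(G)$ by the image of $\pi_3(H)$. Hence its real homomorphisms are the $\deg_P$ for which $P$ restricts to zero on $[\h,\h]$. The fibration $G\to X\to BH$ gives an exact sequence $0\to H^3(X,\R)\to H^3(G,\R)\to H^4(BH,\R)$, whose last map restricts $P$ to $\h$ \cite{Bo}. So every real homomorphism that factors through $\hur$ is a $\deg_P$ with $P|_\h=0$. Finally, $\hur$ is onto, and its kernel is generated by compositions $S^3\to S^2\to X$ with the Hopf map \cite{W}.

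\begin{theorem}\label{T:growth}
For all $\alpha\in\pi_3(X)$,
\[
c\big(|\hur\alpha|+|\alpha|^{3/4}\big)\le I(\alpha)\le C\big(|\hur\alpha|+|\alpha|^{3/4}\big).
\]
\end{theorem}

\begin{proof}
{\bf Upper bound.} The basic maps are those of \cite{LY}. Take a Lipschitz map $\R^3\to S^2$ of Hopf invariant one that is constant outside the unit ball. Compose it with a based map $S^2\to S^2$ of degree $m^2$ and Lipschitz constant $Cm$, and dilate the domain by $m$. The result has Hopf invariant $m^4$ and bounded derivative, and is constant outside $B(0,m)$. Thus $I(m^4\alpha_0)\le Cm^3$ for each of finitely many generators $\alpha_0$ of $\ker\hur$ that factor through the Hopf map. Every positive integer is a sum of a bounded number of fourth powers. Also, a word norm on a subgroup of a finitely generated Abelian group is equivalent to the restricted norm. So Lemma~\ref{L:glue} gives $I(\alpha)\le C|\alpha|^{3/4}$ on $\ker\hur$.

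In general write $\alpha=\alpha'+\alpha''$ with $|\alpha'|\le C|\hur\alpha|$ and $\hur\alpha''=0$. Then $|\alpha''|\le C|\alpha|$ and $I(\alpha')\le C|\alpha'|$, and the upper bound follows from Lemma~\ref{L:glue}.

\medskip\noindent{\bf A smooth connection.} Let $\psi\in\F$ have class $\alpha\ne0$ and energy $E$. Choose $\ve$ as in Section~\ref{S6} and the closed exterior $A$ of a large ball, so that $\psi$ is $\ve$--tame on $(\R^3,A)$. Let $h_0(x)$, $h_1(x)$, $h_2(x)$ be the averages of $\dist(\psi,o)$, $|\phi|$, $|\phi\wedge\phi|$ over $B(x,8\ve)$. They are bounded and tend to zero at infinity, and $\ve^2h_2\le\kappa$. Averaging does not increase $L^p$ norms, and $|\phi\wedge\phi|^{3/2}\le C|\phi||\phi\wedge\phi|$. Hence
\begin{equation}\label{norms}
\int h_1^2+h_2^2+h_2^{3/2}\le CE.
\end{equation}
By Lemmas~\ref{L:select} and~\ref{L:class}(i) there is a generic sample in which each distance to $o$, each edge length and each defect is at most $3/\beta$ times its expectation. By Lemma~\ref{L:avg}(i), for the indices with $x\in V_i$ these quantities are at most $Ch_0(x)$, $C\ve h_1(x)$ and $C\ve^2h_2(x)$ respectively. Lemma~\ref{L:coul}(i) and \eqref{hol} then give
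\begin{equation}\label{dc}
|d_xc_{ij}|\le C\ve h_2,\qquad|c_{ij}|+|\partial_tc_{ij}|\le C\ve h_1.
\end{equation}

The cocycle is smooth, so there is a smooth frame $g_i$ that is canonical near $A$. On $\R^3\times[0,1]$ put $\theta_i:=g_i^{-1}dg_i$ and $\theta:=\sum\lambda_i\theta_i$. The curvature of $\theta$ is
\[
F=\sum d\lambda_i\wedge(\theta_i-\theta)-\sum\lambda_i(\theta_i-\theta)\wedge(\theta_i-\theta),
\]
and $\theta_i-\theta_j=\Ad(g_j^{-1})(c_{ij}^{-1}dc_{ij})$. Write $F=F'+dt\wedge F''$ with $F',F''$ spatial. By \eqref{dc} and $\ve^2h_2\le\kappa$,
\begin{equation}\label{Fbound}
|F'|\le Ch_2,\qquad|F''|\le Ch_1,
\end{equation}
with $C$ independent of $\ve$. Over $A$ formula \eqref{hat} gives $|g_i|\le C\ve h_1$ and $|dg_i|\le C(h_1+h_2)$. So $\theta$, $F$ and $df$ belong to $L^2\cap L^\infty$, and the associated map $f$ tends to $o$ at infinity.

Lift $f$ over $A$ by a section of $G\to X$ over $O$ that sends $o$ to $1$. Since $\pi_2(H)=0$, the lift extends to a smooth $u:\R^3\to G$ with $f=uo$. Then $du\in L^2\cap L^\infty$, $u\to1$ at infinity, and the class of $u$ projects to $\alpha$. At $t=1$ the point $g_iuo=p_i$ is constant, so the form
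\[
\theta^u:=\sum\lambda_i(g_iu)^{-1}d(g_iu)\big|_{t=1}
\]
takes values in $\h$. It is the gauge transform of $\theta|_{t=1}$ by $u$.

\medskip\noindent{\bf Lower bound.} Let $P$ restrict to zero on $[\h,\h]$. The difference $\CS(\theta^u)-\CS(\theta|_{t=1})-\CS(u^{-1}du)$ is the differential of a form bilinear in $\theta$ and $du\,u^{-1}$. All these forms are integrable, and $\theta$ restricts to zero at $t=0$. Stokes' theorem therefore gives, with the appropriate orientation,
\[
\deg_P\alpha=\int_{\R^3}\CS(\theta^u)-\int_{\R^3\times[0,1]}P(F\wedge F).
\]
By \eqref{norms} and \eqref{Fbound} the last integral is at most $C|P|E$ in absolute value. If $P|_\h=0$ the first integral vanishes. Hence $|\hur\alpha|\le C(1+E)$, where the constant term accounts for torsion.

For general $P$ let $a$ be the component of $\theta^u$ in the center of $\h$. By invariance $P(\h,[\h,\h])=0$, so $\CS(\theta^u)=P(a\wedge da)$. Moreover $da$ is the central component of $\Ad(u^{-1})F'|_{t=1}$, so $|da|\le Ch_2$. As in the helicity estimate of \cite{FH}, Plancherel's theorem and the Sobolev inequality give
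\[
\Big|\int P(a\wedge da)\Big|\le C|P|\,\|da\|^2_{\dot H^{-1/2}}\le C|P|\,\|da\|^2_{L^{3/2}}\le C|P|E^{4/3}.
\]
Thus $|\alpha|\le C(1+E+E^{4/3})$. By \eqref{gap} we conclude that $|\hur\alpha|\le CE$ and $|\alpha|\le CE^{4/3}$.
\end{proof}

For simple $G$ there are three cases. If $H$ is trivial the growth is linear. If $H$ is a nontrivial torus, then $\pi_3(X)=\Z$, $H^3(X,\R)=0$ and the exponent is $3/4$. If $H$ is not Abelian, $\pi_3(X)$ is finite.

\begin{corollary}
If $\ker\hur$ is infinite, then for every $R\ge1$ some class with $R\le|\alpha|\le CR$ contains a minimizer of $E$ on $\R^3$. This holds for every flag manifold $G/T$, where $T$ is a maximal torus of a nontrivial $G$.
\end{corollary}

\begin{proof}
Split a nonzero $\alpha\in\ker\hur$ by Theorem~\ref{T:R3}(i), and let $\alpha_1$ be a summand of largest norm. Theorem~\ref{T:growth} gives $\sum|\alpha_a|^{3/4}\le C|\alpha|^{3/4}$. So $|\alpha_1|\le C|\alpha|$ and
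\[
|\alpha|\le\sum|\alpha_a|\le C|\alpha_1|^{1/4}|\alpha|^{3/4}.
\]
Thus $|\alpha_1|$ is comparable to $|\alpha|$. Take for $\alpha$ a suitable multiple of an element of infinite order in $\ker\hur$. For $G/T$ the group $\pi_3$ is infinite and $H_3$ vanishes.
\end{proof}

\section*{Open problems}

On $\R^3$ our results fall short of existence in every class. By Theorem~\ref{T:R3} this would follow from the strict inequality $I(\alpha+\alpha')<I(\alpha)+I(\alpha')$ for nonzero classes that contain minimizers. For product targets the energy decouples and equality can occur, so the natural question is whether the inequality holds for simple $G$. Lemma~\ref{L:glue} discards the interaction between distant solitons and cannot decide this.

We have not addressed the regularity of minimizers, and we do not claim that the minimum over a sector equals the infimum over its smooth maps. Our method also does not cover the second functional of \cite{K}, which keeps only the isotropic part of $\phi\wedge\phi$. By \eqref{curv} that part controls the curvature at the end of the path of connections, while we need control along the whole path.

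\begin{thebibliography}{AK3}
\footnotesize

\bibitem[AK1]{AK1} Auckly D., Kapitanski L.: Holonomy and Skyrme's model. Comm. Math. Phys., \textbf{240}(2003), 97--122.

\bibitem[AK2]{AK2} Auckly D., Kapitanski L.: Analysis of $S^2$-valued maps and Faddeev's model. Comm. Math. Phys., \textbf{256}(2005), 611--620.

\bibitem[AK3]{AK3} Auckly D., Kapitanski L.: The Pontrjagin-Hopf invariants for Sobolev maps. arXiv:0711.0546.

\bibitem[Bo]{Bo} Borel A.: Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts. Ann. of Math., \textbf{57}(1953), 115--207.

\bibitem[BL]{BL} Brezis H., Li Y.: Topology and Sobolev spaces. J. Funct. Anal., \textbf{183}(2001), 321--369.

\bibitem[CS]{CS} Chern S.-S., Simons J.: Characteristic forms and geometric invariants. Ann. of Math., \textbf{99}(1974), 48--69.

\bibitem[Es]{Es} Esteban M.: A direct variational approach to Skyrme's model for meson fields. Comm. Math. Phys., \textbf{105}(1986), 571--591; erratum, arXiv:math-ph/0401042.

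\bibitem[FN]{FN} Faddeev L., Niemi A.: Partial duality in $SU(N)$ Yang-Mills theory. Phys. Lett. B, \textbf{449}(1999), 214--218.

\bibitem[FH]{FH} Freedman M., He Z.: Divergence-free fields: energy and asymptotic crossing number. Ann. of Math., \textbf{134}(1991), 189--229.

\bibitem[GLZ]{GLZ} Guerra A., Lamy X., Zemas K.: Global minimality of the Hopf map in the Faddeev-Skyrme model with large coupling constant. Preprint, cvgmt 7188.

\bibitem[HL]{HL} Hang F., Lin F.: Topology of Sobolev mappings, II. Acta Math., \textbf{191}(2003), 55--107.

\bibitem[KV]{KV} Kapitanski L., Vakulenko A.: Stability of solitons in $S^2$ of a nonlinear $\sigma$-model. Dokl. Akad. Nauk SSSR, \textbf{246}(1979), 840--842.

\bibitem[Ki]{Ki} Kisielowski M.: Integral expression for a topological charge in the Faddeev-Niemi non-linear sigma model. arXiv:1311.2060.

\bibitem[K]{K} Koshkin S.: Gauge theory of Faddeev-Skyrme functionals. arXiv:0907.0899.

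\bibitem[LY]{LY} Lin F., Yang Y.: Existence of energy minimizers as stable knotted solitons in the Faddeev model. Comm. Math. Phys., \textbf{249}(2004), 273--303.

\bibitem[Lu]{Lu} L\"uscher M.: Topology of lattice gauge fields. Comm. Math. Phys., \textbf{85}(1982), 39--48.

\bibitem[PS]{PS} Phillips A., Stone D.: Lattice gauge fields, principal bundles and the calculation of topological charge. Comm. Math. Phys., \textbf{103}(1986), 599--636.

\bibitem[SP]{SP} Scoccola L., Perea J.: Approximate and discrete Euclidean vector bundles. arXiv:2104.07563.

\bibitem[Sh]{Sh} Shabanov S.: On a low energy bound in a class of chiral field theories with solitons. J. Math. Phys., \textbf{43}(2002), 4127--4134.

\bibitem[Ul]{Ul} Uhlenbeck K.: Connections with $L^p$ bounds on curvature. Comm. Math. Phys., \textbf{83}(1982), 31--42.

\bibitem[WZ]{WZ} Wang G., Zhang M.: The sharp curl-Sobolev inequality. arXiv:2607.23827.

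\bibitem[Wh]{Wh} White B.: Homotopy classes in Sobolev spaces and the existence of energy minimizing maps. Acta Math., \textbf{160}(1988), 1--17.

\bibitem[W]{W} Whitehead J.H.C.: A certain exact sequence. Ann. of Math., \textbf{52}(1950), 51--110.

\end{thebibliography}

\end{document}
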